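\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\R}{\mathbb R}
\title{\bf A dynamical system approach to the Serrin-Zou problem for the Chipot-Weissler equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent{\small{\bf Abstract} We study the radial ground states of $-\Delta u+M|\nabla u|^q=u^p$ in $\R^N$, with $N\geq3$ and $M>0$, in the range $\frac N{N-2}<p<\frac{N+2}{N-2}$, $q>\frac{2p}{p+1}$, where Serrin and Zou left their existence open in 1992. We prove that they exist for every such $p$ when $q<\frac{N-2}{N-1}p$. For $q\geq\frac{N+1}{N-1}$ we solve the problem by showing that a single critical value of $p$ separates existence from nonexistence. For smaller $q$ we solve it outside an explicit thin strip. The proofs rest on a Lotka-Volterra system of order 3.}

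\tableofcontents

\section{Introduction}

This article deals with the Chipot-Weissler equation
\begin{equation}\label{CW}
-\Delta u+M|\nabla u|^q-u^p=0\quad\text{in }\R^N,
\end{equation}
where $N\geq3$, $M>0$ and $p,q>1$. By a {\it ground state} we mean a positive radial $C^2$ solution which tends to $0$ at infinity. It has {\it fast decay} if $r^{N-2}u(r)$ has a finite positive limit. We set
$$p_c=\frac N{N-2},\qquad p_\#=\frac{N+1}{N-2},\qquad p_S=\frac{N+2}{N-2},\qquad q_\#=\frac{N+1}{N-1}.$$

Three terms compete in \eqref{CW}, and dropping one of them gives a simpler equation.\\
- The {\it Lane-Emden equation} $-\Delta u=u^p$ has ground states exactly when $p\geq p_S$. For $p>p_c$ it has a singular solution $cr^{-\frac2{p-1}}$.\\
- The {\it viscous Hamilton-Jacobi equation} $\Delta u=M|\nabla u|^q$ is invariant under the scaling which preserves $r^{-\frac{2-q}{q-1}}$.\\
- The {\it eikonal equation} $M|\nabla u|^q=u^p$ has, for $q<p$, a solution $cr^{-\frac q{p-q}}$. When $q=\frac{N-2}{N-1}p$ this function is harmonic, so it solves \eqref{CW} away from the origin.

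The three scalings agree only if $q=\frac{2p}{p+1}$. In that case the radial problem reduces to a planar system and the value of $M$ matters, see \cite{CW,FQ,Vo,BGV2}. For all other $q$ the value of $M$ is irrelevant, and Serrin and Zou \cite{SZ} obtained the following results.\\
- Ground states exist if $q<\frac{2p}{p+1}$ or $p>p_S$. If $p=p_S$ they exist if and only if $q<p$.\\
- There is none if $q>\frac{2p}{p+1}$ and $p\leq p_c$.\\
- There is none if $p_c<p<p_S$ and $q\geq\bar q(p)$, for an explicit $\bar q(p)\in(\frac{2p}{p+1},p)$.\\
This leaves the region
\begin{equation}\label{gap}
p_c<p<p_S,\qquad \frac{2p}{p+1}<q<\bar q(p).
\end{equation}
The computations of Serrin, Yan and Zou \cite{SYZ}, reported in the survey \cite{So}, indicate that ground states exist in a part of it. Later work gave the decay rates of solutions \cite{SZ2}, a priori estimates \cite{BGV1}, and the behaviour near singularities and at infinity \cite{BV1}. The existence question is still described as incompletely solved in \cite{BV2}. To our knowledge, no ground state has been proved to exist at any point of \eqref{gap}.

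Our first result, proved in Theorem \ref{exist}, shows that $\frac{2p}{p+1}$ is the threshold for no $p\in(p_c,p_S)$.\medskip

\noindent{\bf Theorem A} {\it Let $p_c<p<p_S$ and $\frac{2p}{p+1}<q<\frac{N-2}{N-1}p$. Then \eqref{CW} has a ground state with fast decay.}\medskip

The interval for $q$ is never empty. In the opposite direction we set
\begin{equation}\label{pcheck}
\check p(q)=\frac{4(N-1)q}{4(N-2)+\big((N-1)q-N-1\big)^2}.
\end{equation}
The curve $p=\check p(q)$ is tangent to the line $q=\frac{N-2}{N-1}p$ at $(p_\#,q_\#)$. The next statement is proved in Theorem \ref{nonex}.\medskip

\noindent{\bf Theorem B} {\it Let $p_c<p<p_S$ and $q>\frac{2p}{p+1}$. If $p\leq\check p(q_0)$ for some $q_0\in(1,q]$, then \eqref{CW} has no ground state. This applies in particular if $p\leq p_\#$ and $q\geq q_\#$.}\medskip

Our main result, proved in Theorem \ref{crit}, settles the problem for $q\geq q_\#$. The case $q\geq p_S$ is already covered by \cite{SZ}.\medskip

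\noindent{\bf Theorem C} {\it There exists a continuous function $p^*:[q_\#,p_S)\to[p_\#,p_S)$, with $p^*(q_\#)=p_\#$, such that the following holds for $p_c<p<p_S$.\smallskip

\noindent(1) If $q=q_\#$, equation \eqref{CW} has a ground state if and only if $p>p_\#$.\smallskip

\noindent(2) If $q_\#<q<p_S$, it has a ground state if and only if $p\geq p^*(q)$. Moreover
$$\max\{p_\#,\check p(q)\}<p^*(q)<\bar p(q):=\min\Big\{p_S,\frac{N-1}{N-2}\,q\Big\}.$$

\noindent(3) If $p^*(q)<p<\bar p(q)$, it has at least two ground states with fast decay.}\medskip

For example, together with \cite{SZ} this shows that $-\Delta u+|\nabla u|^2=u^p$ has a ground state in $\R^3$ if and only if $p>4$.

The method comes from the work of Bidaut-V\'eron and V\'eron \cite{BV2} on singularities of $-\Delta u+M|\nabla u|^q=e^u$. They compensate for the lack of scaling invariance by a third unknown, which leads to a quadratic system of Lotka-Volterra type. They follow the regular solutions with large data towards the eikonal regime. They also compare solutions of different equations after replacing $r$ by a monotone unknown, an idea which they attribute to Voirol \cite{Vo}. We use these three devices for the global problem. Two of our unknowns are those of Bidaut-V\'eron and Giacomini \cite{BG}, and an earlier study of ground states in a three-dimensional phase space is due to Bam\'on, Flores and del Pino \cite{BFP}. The main new ingredient is Proposition \ref{comp}, which compares two values of $p$ although the system is not monotone.

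The problem is not solved in full. What remains undecided is the strip
\begin{equation}\label{strip}
\frac N{N-1}<q<q_\#,\qquad \max\{p_c,\check p(q)\}<p\leq\frac{N-1}{N-2}\,q,
\end{equation}
in which the ratio of the two bounds on $p$ is less than $1+\frac1{4(N-2)}$. We also leave open an explicit formula for $p^*$ and its monotonicity in $q$.

\section{The dynamical system approach}

From now on $p>p_c$ and $q>\frac{2p}{p+1}$. We write $n=N-2$, $m=N-1$ and
$$\sigma=(p+1)q-2p,\qquad\eta=mq-np,\qquad\gamma=\frac2{p-1},\qquad\beta=\frac{2-q}{q-1}.$$
Then $\sigma>0$, $np>N$ and $mq>N$. Since $\gamma-\beta=\frac\sigma{(p-1)(q-1)}$, we also have $\beta<\gamma<n$.

\subsection{Monotonicity and global properties}

The radial solution of \eqref{CW} with central value $a>0$ is $a\,u(a^{\frac{p-1}2}r)$, where
\begin{equation}\label{ivp}
u_r=-v,\qquad(r^mv)_r=r^m\big(|u|^{p-1}u-\mu|v|^q\big),\qquad u(0)=1,\quad v(0)=0,
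\end{equation}
and $\mu=Ma^{\sigma/2}$. Thus $\mu$ takes every positive value; we also allow $\mu=0$. By the contraction principle \eqref{ivp} has a unique local solution. The functions $u$ and $v/r$ depend continuously on $(r,\mu,p,q)$ up to $r=0$, where $v/r=1/N$. Let $[0,R)$ be the maximal interval on which $u>0$.

\begin{lemma}\label{mono}
We have $v>0$ on $(0,R)$. If $R<\infty$, then $u(R)=0<v(R)$. If $R=\infty$, then $u\to0$ at infinity.
\end{lemma}

\begin{proof}
At a first zero of $v$ in $(0,R)$ we would have $v_r=u^p>0$, which is impossible. Hence $0<v\leq r/N$, and the solution continues until $u$ vanishes. There $v\neq0$ by uniqueness. If $R=\infty$, the energy $\frac{v^2}2+\frac{u^{p+1}}{p+1}$ decreases. So $v$ has a limit, which must be $0$. Then $v_r\to(\lim u)^p$, and $\lim u=0$.
\end{proof}

The problem is therefore to decide whether $R=\infty$ for some $\mu>0$.

\subsection{Reduction to a quadratic system of order 3}

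For $t=\ln r<\ln R$ we define
$$X=\frac{rv}u,\qquad Z=\frac{ru^p}v,\qquad V=\mu rv^{q-1},\qquad Y=Z-V.$$
Since $rv_r/v=Y-m$, these functions solve the Lotka-Volterra system
\begin{equation}\label{LV}
\left\{\begin{array}{l}
X_t=X(X+Y-n)\\ Z_t=Z(N-pX-Y)\\ V_t=V(N-mq+(q-1)Y).
\end{array}\right.
\end{equation}
We call this solution {\it the trajectory} of parameter $\mu$. It starts from $(0,N,0)$ at $t=-\infty$, and $X\to\infty$ at $\ln R$ if $R<\infty$. Furthermore
\begin{equation}\label{rec}
u=\exp\Big(-\int_{-\infty}^tX\,ds\Big),\qquad VZ^{\frac{q-2}2}=\mu\,u^{\frac\sigma2}X^{\frac q2}.
\end{equation}
From \eqref{LV} we get
\begin{equation}\label{Y}
Y_t=Y(N-pX-Y)+V(mq-pX-qY).
\end{equation}
Near $r=0$ the function $f=u^p-\mu v^q$ decreases, so $v>rf/N$, that is $Y<N$. By \eqref{Y}, $Y_t<0$ whenever $Y=N$. Hence $Y<N$ along the whole trajectory.

Two combinations of the unknowns will be used. The first is $G=X+Y-n$, which tends to $2$ at $-\infty$. It satisfies
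\begin{equation}\label{XZV}
X_t=XG,\qquad Z_t=Z\big(2-(p-1)X-G\big),\qquad V_t=(q-1)V(G+\beta-X),
\end{equation}
\begin{equation}\label{G}
G_t=\Gamma(X)+V\big(\Lambda(X)-qG\big)+G\big(2-n+(3-p)X-G\big),
\end{equation}
where
$$\Gamma(X)=(n-X)\big(2-(p-1)X\big),\qquad\Lambda(X)=q-(p-q)X.$$
Note that $\Lambda(0)=q$, $\Lambda(\gamma)=\frac\sigma{p-1}>0$ and $\Lambda(n)=\eta$.

The second depends on a number $\kappa>0$. It is
$$D=Y-m+\kappa X=G-1+(\kappa-1)X,$$
and it tends to $1$ at $-\infty$. By \eqref{Y},
\begin{equation}\label{D}
D_t=Q_\kappa(X)+(q\kappa-p)XV+bD,
\end{equation}
where
$$Q_\kappa(X)=m-m(p-\kappa)X+\kappa(p+1-2\kappa)X^2,\qquad b=1-m+(3\kappa-p)X-D-qV.$$
For $\kappa=m/n$ the polynomial factorises:
\begin{equation}\label{Q}
Q_{m/n}(X)=m\Big(1-\frac Xn\Big)\Big(1-(np-N)\frac Xn\Big).
\end{equation}
For this $\kappa$, at the equilibrium $(n,0,0)$ we have $D=0$ and
\begin{equation}\label{b}
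b=2N-1-np>0\qquad\text{if }p<p_S.
\end{equation}

\begin{lemma}\label{decay}
Assume that $R=\infty$ and $\liminf_{t\to\infty}X>\gamma$. Then $(X,Z,V)\to(n,0,0)$, the solution has fast decay, and
\begin{equation}\label{slope}
n-X=\Big(\frac n{np-2}+o(1)\Big)Z-\Big(\frac n{mq-2}+o(1)\Big)V\qquad\text{as }t\to\infty.
\end{equation}
\end{lemma}

\begin{proof}
Since $(XZ)_t=XZ(2-(p-1)X)$, the function $Z$ decays exponentially. So does $V$, because $V_t\leq V(N-mq+(q-1)Z)$. The bounded function $z=\frac1X-\frac1n$ solves $z_t=nz-Y/X$. Therefore
$$z(t)=\int_t^\infty e^{-n(s-t)}\,\frac{Z(s)-V(s)}{X(s)}\,ds.$$
Hence $n-X=nXz$ decays exponentially. As $(r^nu)_t=(n-X)r^nu$, the solution has fast decay. Finally $Z_t/Z\to N-np$ and $V_t/V\to N-mq$. Inserting this in the integral gives \eqref{slope}.
\end{proof}

\subsection{Three types of trajectories}

\begin{lemma}\label{trans}
Assume that $G(t_0)=0$, $X(t_0)<n$, and $G>0$ just before $t_0$. Then $X(t_0)>\gamma$ and $G_t(t_0)<0$.
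\end{lemma}

\begin{proof}
At $t_0$ we have $0\geq G_t=\Gamma+V\Lambda$. If $X\leq\gamma$, then $\Gamma\geq0$ and $\Lambda>0$. This is a contradiction when $\mu>0$. (For $\mu=0$ we only use $p\leq p_S$, and then $G$ has no zero, see Section \ref{small}.) So $X>\gamma$ and $\Gamma<0$. Suppose that $G_t=0$. Then $V\Lambda>0$, and differentiating \eqref{G} gives
$$G_{tt}=\Lambda V_t=(q-1)\Lambda V(\beta-X)<0.$$
Hence $G<0$ just before $t_0$, a contradiction.
\end{proof}

We follow a trajectory until the first time when $G=0$ or $X=n$. We say that it is\\
- {\it direct} if at this time $X=n$ and $G>0$,\\
- {\it turning} if at this time $X<n$ and $G=0$,\\
- {\it borderline} if there is no such time.

\begin{lemma}\label{types}
(i) The parameters $(\mu,p,q)$ of the direct trajectories form an open set, and so do those of the turning ones.

\noindent(ii) If $p<p_S$, a borderline trajectory tends to $(n,0,0)$ and corresponds to a ground state with fast decay.

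\noindent(iii) If $\eta\geq0$, every trajectory is of one of the three types.
\end{lemma}

\begin{proof}
(i) follows from continuous dependence and Lemma \ref{trans}.

(ii) Here $R=\infty$ and $X$ increases to some $X_\infty\leq n$, so $G$ is integrable at $+\infty$. By Lemma \ref{decay} it suffices to prove that $X_\infty>\gamma$. Suppose not. Then $\Gamma\geq0$ and $\Lambda$ is bounded below by a positive constant. If $X_\infty<\gamma$, so is $\Gamma$. If $X_\infty=\gamma$, then $2-n+(3-p)X\to2\gamma-n$, which is positive because $p<p_S$. In both cases \eqref{G} gives $c>0$ such that $G_t>0$ whenever $t$ is large and $0<G\leq c$. So $\liminf G>0$, a contradiction.

(iii) We must exclude that $X=n$ and $G=0$ hold together at the first time. If $\eta>0$, we would have $G_t=\eta V>0$ there, which is impossible. If $\eta=0$, the line $\{X=n,\ Z=V\}$ is invariant under \eqref{LV}, so the trajectory does not meet it.
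\end{proof}

\section{Regular solutions with small or large data}

\subsection{The Lane-Emden regime}\label{small}

We use the Pohozaev function
$$P(r)=r^N\Big(\frac{v^2}2+\frac{u^{p+1}}{p+1}\Big)-\frac n2r^muv=r^muv\Big(\frac{X-n}2+\frac Z{p+1}\Big),$$
which satisfies
\begin{equation}\label{Poh}
P_r=\Big(\frac N{p+1}-\frac n2\Big)r^mu^{p+1}+\mu r^muv^q\Big(\frac n2-X\Big).
\end{equation}
If $\mu=0$ and $p\leq p_S$, then $P\geq0$. Hence $Z\geq\frac{p+1}2(n-X)$, and $G=X+Z-n>0$ along the whole trajectory. For $p<p_S$ it is classical that $R<\infty$ when $\mu=0$. With Lemma \ref{types}(i) we obtain:

\begin{lemma}\label{mu0}
If $p<p_S$, the trajectory is direct for all small $\mu\geq0$, locally uniformly in $(p,q)$.
\end{lemma}

The next lemma is a version, adapted to our three types, of the existence result of \cite{SZ} for $p=p_S$.

\begin{lemma}\label{sob}
If $p=p_S$ and $q<p_S$, the trajectory is turning for all small $\mu>0$.
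\end{lemma}

\begin{proof}
For $\mu=0$ we have $u=(1+\rho)^{-n/2}$ with $\rho=\frac{r^2}{Nn}$, and $X=\frac{n\rho}{1+\rho}$. Let $B$ be the Beta function. For this solution, and with some $c>0$,
\begin{align*}
\int_0^\infty r^muv^q\Big(\frac n2-X\Big)dr&=c\int_0^\infty\rho^{\frac{N+q}2-1}(1-\rho)(1+\rho)^{-\frac{N(q+1)}2}d\rho\\
&=c\,B\Big(\frac{N+q}2,\frac{mq}2\Big)\frac{nq-N-2}{mq-2}<0.
\end{align*}
Fix $r_0$ such that $X>n/2$ at $r_0$ and the integral over $(0,r_0)$ is negative. The first term of \eqref{Poh} vanishes. So for small $\mu>0$ we have $G>0$ on $(0,r_0]$, $X>n/2$ at $r_0$, and $P(r_0)<0$.

As long as $G>0$ beyond $r_0$, the function $P$ decreases. So it stays negative, which forces $X<n$. If $G$ never vanished, Lemma \ref{decay} would apply, since $\gamma=n/2$, and would give $P\to0$. Hence $G$ vanishes, at a point where $X<n$.
\end{proof}

\subsection{The eikonal regime}

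\begin{lemma}\label{large}
Let $X_1\in(0,n]$ satisfy $\Lambda(X_1)>0$. There exists $c>0$ with the following property. For every $K>0$ there is $\mu_K$ such that, if $\mu\geq\mu_K$, then $X$ reaches $X_1$ and up to that time
$$G>c\qquad\text{and}\qquad V\geq KX^{q/2}.$$
The constants are locally uniform in $(p,q)$. In particular, if $\eta>0$, the trajectory is direct for large $\mu$.
\end{lemma}

\begin{proof}
Let $X_0=\min\{\gamma/2,X_1\}$. Fix $c\in(0,1)$ so small that
$$\Lambda\geq2qc\ \text{ on }[0,X_1],\qquad\Gamma(X)+c\big(2-n+(3-p)X-c\big)>0\ \text{ on }[0,X_0].$$
Let $t_1$ be the first time when $G=c$ or $X=X_1$. It exists because $X_t\geq cX$ before it. On $(-\infty,t_1]$ we have $c\leq Y<N$, and $u\geq e^{-X_1/c}$ by \eqref{rec}. Therefore
$$V(V+Y)^{\frac{q-2}2}\geq\mu\,e^{-\frac{\sigma X_1}{2c}}X^{\frac q2}.$$
If $V<KX^{q/2}$ at some point, then $c\leq V+Y\leq Kn^{q/2}+N$ there, and this inequality bounds $\mu$ in terms of $K$. Hence $V\geq KX^{q/2}$ on $(-\infty,t_1]$ when $\mu$ is large.

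Suppose that $G(t_1)=c$, so that $G_t(t_1)\leq0$. If $X(t_1)\leq X_0$, then \eqref{G} and the choice of $c$ give $G_t(t_1)>0$. If $X(t_1)>X_0$, then $G_t(t_1)\geq qcKX_0^{q/2}-C$, with $C$ independent of $K$ and $\mu$. We may assume $K$ so large that this is positive. Both cases are contradictory.
\end{proof}

\begin{lemma}\label{turn}
Let $p<p_S$. Assume that either $\eta<0$, or $\eta=0$ and $p>p_\#$. Then the trajectory is turning for large $\mu$.
\end{lemma}

\begin{proof}
Here $q<p$, and the zero of $\Lambda$ is the eikonal exponent $X_e=\frac q{p-q}\in(\gamma,n]$. We take $\kappa=p/q$ in \eqref{D} and write $Q=Q_\kappa$. Then
\begin{equation}\label{De}
D_t=Q(X)+bD,\qquad G=D+1-\frac X{X_e}.
\end{equation}
Comparing with \eqref{G} at $X=X_e$, $D=0$, we find $Q(X_e)=\Gamma(X_e)$. This is negative if $\eta<0$. If $\eta=0$, then $X_e=n$, $\kappa=m/n$ and $np-N>1$, and we use \eqref{Q}. In both cases there is $X_0\in(0,X_e)$ such that $Q<0$ on $[X_0,X_e)$. Fix $X_1\in(X_0,X_e)$.\smallskip

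\noindent{\it Step 1: $D$ becomes negative.} By Lemma \ref{large}, for large $\mu$ the function $X$ increases from $X_0$ to $X_1$, and $V$ is as large as we wish meanwhile. Since $G<N$, this takes a time at least $N^{-1}\ln(X_1/X_0)$. Since $Y<N$, the function $D$ is bounded above independently of $\mu$. If $D\geq0$ during all this time, then
$$D_t\leq-c_0-(q\min V-C)D,$$
with $c_0>0$ and $C$ independent of $\mu$. This is impossible when $\min V$ is large. So $D<0$ at some time when $X\in[X_0,X_1]$.\smallskip

\noindent{\it Step 2: Conclusion.} From then on, as long as $G\geq0$ and $X\leq X_e$, we have $D_t\leq bD$, and so $D<0$. By \eqref{De}, $X$ cannot reach $X_e$ while $G\geq0$. Thus the trajectory is turning or borderline. In the second case $X\to n$ by Lemma \ref{types}(ii). Then $\eta=0$, $D\to0$, and $b$ has the positive limit \eqref{b}. This contradicts $D_t\leq bD$ and $D<0$.
\end{proof}

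\section{Existence of ground states when $q<\frac{N-2}{N-1}p$}

\begin{theorem}\label{exist}
Let $p_c<p<p_S$ and $\frac{2p}{p+1}<q<\frac nmp$. Then \eqref{CW} has a ground state with fast decay.
\end{theorem}

\begin{proof}
Here $\eta<0$. We apply a shooting argument of Wa\.zewski type to the sets
$$\mathcal T=\{X<n,\ G<0\},\qquad\overline{\mathcal T}=\{X\leq n,\ G\leq0\}.$$

\noindent{\it Step 1: A trajectory which meets $\overline{\mathcal T}$ enters $\mathcal T$.} Consider the first time at which it lies in $\overline{\mathcal T}$. If $G<0$ there, then $X_t<0$. If $G=0$ and $X=n$, then $G_t=\eta V<0$. If $G=0$ and $X<n$, then $G_t<0$ by Lemma \ref{trans}. In each case the trajectory lies in $\mathcal T$ immediately afterwards.\smallskip

\noindent{\it Step 2: Shooting.} Let $I_1$ be the set of $\mu\geq0$ whose trajectory meets $\mathcal T$. It is open, and it contains all large $\mu$ by Lemma \ref{turn}.

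Let $I_0$ be the set of $\mu\geq0$ such that $R<\infty$ and the trajectory avoids $\overline{\mathcal T}$. It contains $0$ by Section \ref{small}. It is open in $[0,\infty)$. Indeed, locally uniformly in $\mu$, we have $G>1$ near $r=0$, and $X>n$ near $r=R$ because $v(R)>0$. Continuous dependence handles the compact interval in between.

The two sets are disjoint, so some $\mu>0$ belongs to neither. By Step 1 its trajectory avoids $\overline{\mathcal T}$, and therefore $R=\infty$. If $X<n$ for all $t$, the trajectory is borderline and Lemma \ref{types}(ii) applies. Otherwise $X$ reaches $n$ and stays at least $n$, since $G>0$ whenever $X=n$. Then Lemma \ref{decay} applies.
\end{proof}

\section{Nonexistence of ground states}

\begin{lemma}\label{vanish}
Let $p<p_S$ and $\frac pq\leq\kappa\leq\frac mn$. Assume that $D(t_0)>0$ for some $t_0$, and that one of the following holds:

(a) $Q_\kappa\geq0$ on $\R$;

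(b) $\kappa=m/n$, $p\geq p_\#$ and $X(t_0)\geq n$.

\noindent Then $R<\infty$.
\end{lemma}

\begin{proof}
As long as $D>0$ we have
\begin{equation}\label{logi}
X_t=X\big(1-(\kappa-1)X+D\big)>X\Big(1-\frac Xn\Big).
\end{equation}
In case (b) this keeps $X\geq n$, and there $Q_\kappa\geq0$ by \eqref{Q}. So in both cases \eqref{D} gives $D_t\geq bD$ as long as $D>0$. Hence $D>0$ for all $t\geq t_0$.

Suppose that $R=\infty$. By \eqref{logi}, $\liminf X\geq n>\gamma$. By Lemma \ref{decay}, $D\to\kappa n-m\leq0$. Thus $\kappa=m/n$ and $D\to0$. This contradicts $D_t\geq bD$ and \eqref{b}.
\end{proof}

For a direct trajectory and $\kappa=m/n$, we have $D=G>0$ when $X$ reaches $n$. Case (b) therefore yields:

\begin{corollary}\label{direct}
If $p_\#\leq p<p_S$ and $\eta\geq0$, then $R<\infty$ for every direct trajectory.
\end{corollary}

\begin{theorem}\label{nonex}
Let $p_c<p<p_S$ and $q>\frac{2p}{p+1}$. If $p\leq\check p(q_0)$ for some $q_0\in(1,q]$, then \eqref{CW} has no ground state.
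\end{theorem}

\begin{proof}
Take $\kappa=p/q_0$. Then $\kappa\geq p/q$. Also $\kappa\leq m/n$, because $\check p(q_0)\leq mq_0/n$. The discriminant of $Q_\kappa$ is
$$m^2(p-\kappa)^2-4m\kappa(p+1-2\kappa)=\frac p{q_0^2}\Big[p\big(4n+(mq_0-N-1)^2\big)-4mq_0\Big]\leq0.$$
As $Q_\kappa(0)>0$, we get $Q_\kappa\geq0$ on $\R$. Since $D\to1$ at $-\infty$, Lemma \ref{vanish}(a) applies to every $\mu>0$.
\end{proof}

The last assertion of Theorem B follows from $\check p(q_\#)=p_\#$.

\section{The critical exponent when $q\geq\frac{N+1}{N-1}$}

\subsection{Comparison of two exponents}

We take $X$ as the independent variable. We compare one trajectory for the smaller exponent with the whole family of trajectories for the larger one.

\begin{proposition}\label{comp}
Let $p_c<\tilde p<p<p_S$ and $q\geq\frac nmp$. If no trajectory for $(p,q)$ is turning, then every trajectory for $(\tilde p,q)$ is direct.
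\end{proposition}

\begin{proof}
Lemma \ref{types} applies to both exponents. Along each trajectory for $p$, the function $X$ increases from $0$ to $n$ with $G>0$. So we obtain functions $Z_\mu,V_\mu,G_\mu$ of $X\in(0,n)$, jointly continuous in $(\mu,X)$, with $G_\mu>0$.

Suppose that a trajectory for $\tilde p$, of parameter $\tilde\mu>0$, is turning or borderline. It gives functions $\tilde Z,\tilde V$ and $\tilde G>0$ on $(0,\bar X)$, where $\bar X<n$ in the first case and $\bar X=n$ in the second. By Lemma \ref{trans}, $\bar X>\frac2{\tilde p-1}>\gamma$. On $(0,\bar X)$ we set
$$w=w_\mu=\frac1{q-1}\ln\frac{V_\mu}{\tilde V},\qquad k=\ln\frac{Z_\mu}{\tilde Z},\qquad g=G_\mu-\tilde G.$$
A prime denotes $d/dX$. By \eqref{XZV},
\begin{equation}\label{wk}
w'=\frac{(X-\beta)\,g}{XG_\mu\tilde G},\qquad k'=-\frac{(2-(p-1)X)\,g}{XG_\mu\tilde G}-\frac{p-\tilde p}{\tilde G}.
\end{equation}
At a zero of $w$ we have $g=Z_\mu-\tilde Z$, so $g$ and $k$ have the same sign. Moreover
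\begin{equation}\label{touch}
w=g=0\quad\Longrightarrow\quad g'=\tilde Zk'<0.
\end{equation}
By \eqref{rec}, $w$ and $k$ extend to $X=0$, jointly continuously in $(\mu,X)$, with
\begin{equation}\label{init}
w(0)=\frac{\ln(\mu/\tilde\mu)}{q-1},\qquad k(0)=0.
\end{equation}
Since $\eta\geq0$, we have $\Lambda>0$ on $[0,n)$. Also $\tilde VX^{-q/2}$ is bounded on $(0,X_1)$ if $X_1\leq\bar X$ and $X_1<n$. For each such $X_1$, Lemma \ref{large} then gives
\begin{equation}\label{big}
w_\mu\geq1\ \text{ on }[0,X_1)\quad\text{for all large }\mu.
\end{equation}

Put $X_0=\max\{\beta,0\}<\bar X$. In Steps 1 and 2 we find $\mu_*>0$ such that
\begin{equation}\label{start}
w_\mu(X_0)>0\ \text{ for }\mu>\mu_*,\qquad w_{\mu_*}<0\ \text{ just to the right of }X_0.
\end{equation}

\noindent{\it Step 1: The case $q<2$.} Here $X_0=\beta\in(0,\gamma)$. We claim that $w(\beta)=0$ implies $g(\beta)<0$. On $(0,\beta)$ define
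$$\rho(X)=\frac{2-(p-1)X}{\beta-X},\qquad J=k-\rho w.$$
Both $\rho$ and $\rho'$ are positive, and \eqref{wk} gives
$$J'=-\rho'w-\frac{p-\tilde p}{\tilde G}.$$

Suppose that $w(\beta)=0$ and $g(\beta)\geq0$. Using \eqref{touch} if $g(\beta)=0$, we see that $g>0$ just to the left of $\beta$. There $w'<0$, and hence $w>0$. Let $(X',\beta)$ be the largest subinterval of $(0,\beta)$ ending at $\beta$ on which $w>0$. On it $J$ is strictly decreasing. Since $w(\beta)=w'(\beta)=0$, we have $J(\beta^-)=k(\beta)\geq0$. Therefore $J(X'^+)>0$.

If $X'=0$, this contradicts \eqref{init}, because $J\leq k$ on the interval. If $X'>0$, then $w(X')=0$ and $k(X')>0$. So $g(X')>0$ and $w'(X')<0$, which contradicts $w>0$ on $(X',\beta)$. The claim is proved.

As $\mu\to0$ we have $V_\mu(\beta)\to0$, by continuous dependence and Lemma \ref{mu0}, so $w_\mu(\beta)\to-\infty$. In view of \eqref{big}, the function $\mu\mapsto w_\mu(\beta)$ has a largest zero $\mu_*$. The claim and \eqref{wk} give \eqref{start}.\smallskip

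\noindent{\it Step 2: The case $q\geq2$.} Here $X_0=0$, and we take $\mu_*=\tilde\mu$. The first part of \eqref{start} follows from \eqref{init}. As $t\to-\infty$ we have $X\sim e^{2t}/N$ and $V\sim\mu N^{1-q}e^{qt}$, so $V=O(X)$. Integrating $(Z-N)_t=-Z(Z-N)+Z(V-pX)$ from $-\infty$ gives
$$Z=N-\frac{Np}{N+2}X+\frac N{N+q}V+o(X),$$
and the same expansion holds for $\tilde p$. For $\mu=\tilde\mu$ we have $V_\mu-\tilde V=o(X)$. Hence
$$g=-\frac{N(p-\tilde p)}{N+2}X+o(X).$$
So $w'<0$ for small $X>0$, while $w(0)=0$. This proves \eqref{start}.\smallskip

\noindent{\it Step 3: For every $X\in(X_0,\bar X)$ there exists $\mu(X)>\mu_*$ such that}
\begin{equation}\label{below}
V_{\mu(X)}(X)=\tilde V(X),\qquad Z_{\mu(X)}(X)<\tilde Z(X).
\end{equation}
For $\mu>\mu_*$, let $\tau(\mu)$ be the first zero of $w_\mu$ in $(X_0,\bar X)$, and put $\tau(\mu)=\bar X$ if there is none.

Assume that $\tau=\tau(\mu)<\bar X$. Then $w'(\tau)\leq0$, and since $\tau>\beta$ this means $g(\tau)\leq0$. If $g(\tau)=0$, then $g>0$ just before $\tau$ by \eqref{touch}. So $w$ increases to $0$ there, which contradicts $w>0$. Hence $g(\tau)<0$ and $w'(\tau)<0$.

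Thus a first zero is always simple, and $\tau$ is continuous from $(\mu_*,\infty)$ to $(X_0,\bar X]$. By \eqref{start}, $\tau(\mu)\to X_0$ as $\mu\downarrow\mu_*$. By \eqref{big}, $\tau(\mu)\to\bar X$ as $\mu\to\infty$. So $\tau$ takes every value in $(X_0,\bar X)$, and \eqref{below} follows.\smallskip

\noindent{\it Step 4: The turning case is impossible.} Here $\bar X<n$, and $\tilde G(X)\to0$ as $X\uparrow\bar X$. By \eqref{big} with $X_1=\bar X$, the parameters $\mu(X)$ are bounded. By \eqref{below}, $0<G_{\mu(X)}(X)<\tilde G(X)$. Passing to the limit along a sequence, we find $\mu\geq\mu_*$ with $G_\mu(\bar X)=0$. This is a contradiction.\smallskip

\noindent{\it Step 5: The borderline case is impossible.} On the trajectory for $\tilde p$ we have $(\ln(V/Z))_t\to n\tilde p-mq<0$, so $\tilde V=o(\tilde Z)$. By \eqref{slope}, $\tilde Z/(n-X)\to\tilde p-\frac2n$. Fix $K$ with $\tilde p-\frac2n<K<p-\frac2n$, and consider the wedge
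$$\mathcal W=\{n-\delta<X<n,\ \ 0<Z<K(n-X)\}.$$
On the face $Z=K(n-X)$, the system \eqref{LV} with exponent $p$ gives
$$\big(Z-K(n-X)\big)_t=Z\big(N-pX-Z+(K-1)X\big)-V(KX-Z).$$
At $X=n$, $Z=0$ the first bracket equals $nK-np+2<0$, and the second equals $nK>0$. So we can fix $\delta$ such that this derivative is negative on the face, for every $V>0$.

By \eqref{below} with $X$ close to $n$, some trajectory for $p$ meets $\mathcal W$ before $X$ has reached $n$. It is not turning, so it stays in $\mathcal W$ as long as $X<n$. It cannot reach $X=n$ in finite time, since $Z$ would vanish there. Hence it is borderline, and $Z<K(n-X)$ for large $t$. But \eqref{slope} gives $\liminf Z/(n-X)\geq p-\frac2n>K$. This contradiction completes the proof.
\end{proof}

\subsection{The threshold}

If $q\geq q_\#$, then $q>\frac{N+2}N$. So the assumption $q>\frac{2p}{p+1}$ holds for all $p\leq p_S$.

\begin{theorem}\label{crit}
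For $q_\#<q<p_S$ define
$$p^*(q)=\inf\big\{p\in(p_c,\bar p(q)]:\ \text{some trajectory for $(p,q)$ is turning}\big\},$$
and put $p^*(q_\#)=p_\#$. This function has all the properties stated in Theorem C.
\end{theorem}

\begin{proof}
Assertion (1) follows from Theorems \ref{exist} and \ref{nonex}, because $\frac mnq_\#=\check p(q_\#)=p_\#$. Let $q_\#<q<p_S$, and note that $\eta\geq0$ for $p\leq\bar p=\bar p(q)$.\smallskip

\noindent{\it Step 1: Two consequences of Lemmas \ref{types}, \ref{mu0} and \ref{large}.} Let $p<p_S$.

(a) Assume that $\eta\geq0$ and that the trajectory of parameter $\mu_0$ is turning. Small parameters are direct, and both types are open. So some $\mu<\mu_0$ is borderline, and gives a ground state with fast decay. If $\eta>0$, large parameters are direct too, and there is a second borderline parameter $\mu>\mu_0$.

(b) Assume that $\eta>0$ and that all trajectories for $(p,q)$ are direct. Then the same holds in a neighbourhood of $(p,q)$. Indeed, small and large $\mu$ are direct locally uniformly in $(p,q)$, and the remaining $\mu$ form a compact set.\smallskip

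\noindent{\it Step 2: We have $p_\#\leq p^*<\bar p$.} For $p\leq p_\#$ no trajectory is turning, by (a) and Theorem \ref{nonex}. For $p=\bar p$ some trajectory is turning. This follows from Lemma \ref{sob} if $\bar p=p_S$, and from Lemma \ref{turn} if $\bar p=\frac mnq<p_S$. By openness the same is true for $p$ slightly smaller than $\bar p$.\smallskip

\noindent{\it Step 3: Existence for $p^*<p<p_S$.} If $p>\bar p$, we apply Theorem \ref{exist}. If $p\leq\bar p$, there is $\tilde p<p$ with a turning trajectory. By Proposition \ref{comp}, some trajectory for $p$ is turning. Then (a) gives a ground state with fast decay, and two of them if $p<\bar p$. This proves (3).\smallskip

\noindent{\it Step 4: Nonexistence for $p<p^*$.} By Theorem \ref{nonex} we may assume $p>p_\#$. No trajectory is turning for the exponents in $(p,p^*)$. By Proposition \ref{comp}, all trajectories for $p$ are direct. By Corollary \ref{direct}, $R<\infty$ for every $\mu$.\smallskip

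\noindent{\it Step 5: Existence for $p=p^*$.} Here $\eta>0$. By openness and the definition of $p^*$, no trajectory is turning. They are not all direct, since otherwise (b) would contradict the definition of $p^*$. So one of them is borderline, and gives a ground state. Theorem \ref{nonex} now implies $p^*>\max\{p_\#,\check p(q)\}$. This completes the proof of (2).\smallskip

\noindent{\it Step 6: Continuity.} Let $q_j\to q\in(q_\#,p_S)$. If $p^*(q)<p<\bar p(q)$, some trajectory for $(p,q)$ is turning, and this persists for $(p,q_j)$. So $\limsup p^*(q_j)\leq p$. If $p_\#<p<p^*(q)$, all trajectories for $(p,q)$ are direct, and by (b) this persists for $(p,q_j)$. Then there is no ground state for $(p,q_j)$, by Corollary \ref{direct}. So $\liminf p^*(q_j)\geq p$. Finally, continuity at $q_\#$ follows from $p_\#\leq p^*(q)\leq\frac mnq$.
\end{proof}

\noindent{\it Remark.} Proposition \ref{comp} remains valid in the strip \eqref{strip}. What is missing there is Corollary \ref{direct}: for $p<p_\#$ the polynomial \eqref{Q} is negative just to the right of $n$, and we cannot exclude that a direct trajectory comes back to $(n,0,0)$. A formal linearisation along the explicit solution $cr^{2-N}$ suggests that this does happen when $p$ is close to $p_c$. We do not prove it.

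\end{document}
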